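\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{Falconer type functions in three variables:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,B,C\subset\RR$ be compact sets whose Hausdorff dimensions add up to more than $2$. Koh, Pham, and Shen showed that $f(A,B,C)$ has positive Lebesgue measure for every non-degenerate quadratic polynomial $f$. We give a short proof of their theorem from Frostman's lemma, Fubini's theorem, and the Cauchy--Schwarz inequality. It uses no Fourier analysis and no projection theorem.
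\end{abstract}

\section{Introduction}

A polynomial in $n$ variables over the finite field $\mathbb{F}_q$ is a moderate expander with exponent $\epsilon$ when its values on $A^n$ fill a positive proportion of the field as soon as $A$ has $\gtrsim q^{1-\epsilon}$ elements. In three variables, the quadratic case is well understood. Call a quadratic polynomial $f(x,y,z)$ \emph{non-degenerate} if it depends on each variable and cannot be written as $g(h(x)+k(y)+l(z))$ with one-variable polynomials $g,h,k,l$. T.~Pham, Vinh, and de Zeeuw \cite{PVZ} obtained the exponent $\frac13$ for all such $f$ over prime fields. Arala and Chow \cite{AC} reached a stronger conclusion, over all fields of odd order, by means of Vinh's point--line incidence bound \cite{Vinh}.

With the Falconer distance problem in mind, Koh, T.~Pham, and Shen \cite{KPS} introduced a Euclidean counterpart of this notion. Below, $\dim_H$ is Hausdorff dimension and $|X|$ is the Lebesgue measure of a set $X$.

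\begin{definition}
A function $f\colon\RR^n\to\RR$ is of Falconer type with threshold $\epsilon$ if $|f(A,\ldots,A)|>0$ for all compact $A\subset\RR$ with $\dim_H(A)>1-\epsilon$.
\end{definition}

Their main theorem, which we reprove here, gives the threshold $\frac13$.

\begin{theorem}[{\cite[Theorem 1.2]{KPS}}]\label{main}
Let $f\in\RR[x,y,z]$ be a non-degenerate quadratic polynomial, and let $A,B,C\subset\RR$ be compact. If $\dim_H(A)+\dim_H(B)+\dim_H(C)>2$, then $|f(A,B,C)|>0$.
\end{theorem}

The theorem covers, for instance, $AB+C$, $A(B+C)$, and $(A-B)^2+C$. As observed in \cite{KPS}, equality in the dimension condition is not enough: take $f=xy+z$, $A=\{0\}$, $B=[0,1]$, and a null set $C$ of dimension $1$.

The original proof combines a case analysis with the theorem of Eswarathasan, Iosevich, and Taylor \cite{EIT}, and so depends on Sobolev bounds for generalized Radon transforms. Fourier integral operators also yield extensions to analytic functions \cite{P26,LPPS}. The simplest earlier proof that we know of is due to M.-Q.~Pham \cite{P25}. He regards $f$, for fixed $x$, as a projection of a planar set, and quotes \cite[Lemma 1.5]{AC} for the non-degeneracy of the map defining that set. The analytic work is then done by Falconer's estimate \cite{Falconer}: a planar Borel set $E$ with $\dim_H(E)>1$ has null projection only in a set of directions of dimension at most $2-\dim_H(E)$. The standard proof of this estimate passes through the Fourier representation of Riesz energies, a frequency localization argument, and Plancherel's theorem; see \cite[Chapter 5]{Mattila}.

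We keep the projection viewpoint of \cite{AC,P25}, but we need neither of the quoted results. The analytic input is reduced to the identity \eqref{slide}, which says that a certain product is a difference of two translates of one function. Its integral over a strip is therefore a boundary term, and the theorem follows on summing a geometric series. The coefficient computations of \cite{KPS,AC} are replaced by a few lines about $\nabla f$.

The argument has several antecedents. The identity \eqref{slide} plays the role of the fact that two non-parallel lines in $\mathbb{F}_q^2$ meet exactly once, which lies behind \cite{Vinh}. Comparing scales through the near-orthogonality of strips goes back to Roth \cite{Roth}, and is closely related to the high--low method of Guth, Solomon, and Wang \cite{GSW}; see \cite{CPZ}. Lemma \ref{shift} is a velocity averaging estimate of the type proved in \cite{GLPS}, and a real-space approach to such estimates was developed by Jabin and Vega \cite{JV}. The summation over scales is the usual way to prove a trace inequality.

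With one small change, the proof also recovers the pinned form of the theorem, which is due to M.-Q.~Pham \cite[Theorem 1.2]{P25}.

\begin{corollary}\label{pinned}
In Theorem \ref{main}, after a permutation of the variables and of the corresponding sets that depends only on $f$, there is $x\in A$ with $|f(x,B,C)|>0$.
\end{corollary}

\section{A special case of Theorem \ref{main}}\label{special}

We write $X\lesssim Y$ if $X$ is at most a constant multiple of $Y$. A Borel probability measure is \emph{$s$-Frostman} if, for all $\delta>0$, it gives mass $\lesssim\delta^s$ to every Borel set of diameter at most $\delta$. When $s>0$, such a measure has no atoms. The only result that we quote is the following.

\begin{theorem}[Frostman's lemma, {\cite[Theorem 2.7]{Mattila}}]\label{frostman}
If $A\subset\RR$ is compact and $0<s<\dim_H(A)$, then $A$ carries an $s$-Frostman measure.
\end{theorem}

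We first treat the functions
\[
\ell_x(u,v)=xu+v+r(x),
\]
where $r$ is a fixed polynomial and $(u,v)$ ranges over a planar set $E$. The choice $r=0$, $E=B\times C$ gives $AB+C$. The next statement is a consequence of Falconer's estimate; our point is that it has a short direct proof.

\begin{proposition}\label{model}
Let $0<s<1$ and $s+t>2$. Suppose that the compact sets $A\subset\RR$ and $E\subset\RR^2$ carry an $s$-Frostman measure $\mu$ and a $t$-Frostman measure $\lambda$, respectively. Then $K=\{\ell_x(\bp)\colon x\in A,\ \bp\in E\}$ has positive Lebesgue measure.
\end{proposition}

Fix a bounded interval $I$ such that the strip $S=I\times\RR$ contains $E+[0,1]^2$. Let $U$ be any bounded open set containing the compact set $K$. It is enough to show that $|U|\gtrsim1$; no implicit constant below depends on $U$. For $x\in A$ and $\bq\in\RR^2$, put
\[
\chi_x(\bq)=\mathbf{1}_U(\ell_x(\bq)),\qquad G(\bq)=\int\chi_x(\bq)\,d\mu(x),
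\]
and note that
\begin{equation}\label{vertical}
\int_\RR\chi_x(u,v)\,dv=|U|\qquad\text{for every }u.
\end{equation}
Thus $G$ has integral $|I||U|$ over $S$, while it equals $1$ on $E$. The following lemma limits how fast $G$ can vary.

\begin{lemma}\label{shift}
For every $\be=(e_1,e_2)\in\RR^2$,
\[
\int_S|G(\bq+\be)-G(\bq)|^2\,d\bq\lesssim|U|\,|\be|^s.
\]
\end{lemma}

\begin{proof}
Let $D_x(\bq)=\chi_x(\bq+\be)-\chi_x(\bq)$. By Fubini's theorem, the left side equals
\begin{equation}\label{expand}
\iint\Big(\int_S D_xD_{x'}\Big)\,d\mu(x')\,d\mu(x).
\end{equation}
The diagonal $x=x'$ has measure zero. For distinct $x,x'\in A$, set
\[
\theta=\frac{xe_1+e_2}{x-x'},\qquad \be'=(\theta,-\theta x').
\]
Translation by $\be'$ changes $\ell_x$ by the same amount as translation by $\be$, and it leaves $\ell_{x'}$ unchanged. Hence $\chi_x(\bq+\be')=\chi_x(\bq+\be)$ and $D_{x'}(\bq+\be')=D_{x'}(\bq)$. With $F=\chi_xD_{x'}$, this gives
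\begin{equation}\label{slide}
D_x(\bq)D_{x'}(\bq)=F(\bq+\be')-F(\bq).
\end{equation}
Since $|F|\le\chi_x$, the function $\phi(u)=\int F(u,v)\,dv$ is bounded by $|U|$, by \eqref{vertical}. Therefore
\begin{equation}\label{pair}
\Big|\int_S D_xD_{x'}\Big|=\Big|\int_{I+\theta}\phi-\int_I\phi\Big|
\le2|U|\min\{|I|,|\theta|\}\lesssim|U|\min\Big\{1,\frac{|\be|}{|x-x'|}\Big\}.
\end{equation}
Insert this in \eqref{expand}. As $s<1$, for each $x$ we have
\[
\int\min\Big\{1,\frac{|\be|}{|x-x'|}\Big\}\,d\mu(x')
=\int_0^1\mu\Big\{x'\colon|x-x'|<\frac{|\be|}{\tau}\Big\}\,d\tau
\lesssim\int_0^1\frac{|\be|^s}{\tau^s}\,d\tau\lesssim|\be|^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
For $0<\delta\le1$, define
\[
w_\delta(\bq)=\delta^{-2}\lambda\big(\bq-[0,\delta)^2\big),\qquad m(\delta)=\int Gw_\delta.
\]
The function $w_\delta$ is a probability density supported in $E+[0,\delta]^2\subset S$, and
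\[
\|w_\delta\|_2^2\le\|w_\delta\|_\infty\lesssim\delta^{t-2}.
\]
Since $w_1\le1$, we get $m(1)\le|I||U|$ from \eqref{vertical}. On the other hand, $K$ lies at positive distance from $\RR\setminus U$ and $A$ is bounded. So for all small $\delta$ we have $G=1$ on $E+[0,\delta]^2$, and hence $m(\delta)=1$.

Let $\delta\le\frac12$. Cutting a square into four quarters gives $w_{2\delta}(\bq)=\frac14\sum_{\be\in\{0,\delta\}^2}w_\delta(\bq-\be)$. By the Cauchy--Schwarz inequality and Lemma \ref{shift},
\[
|m(2\delta)-m(\delta)|
=\frac14\Big|\sum_{\be\in\{0,\delta\}^2}\int_S\big(G(\bq+\be)-G(\bq)\big)w_\delta(\bq)\,d\bq\Big|
\lesssim|U|^{1/2}\delta^{(s+t-2)/2}.
\]
Because $s+t>2$, these bounds are summable over $\delta=2^{-n}$, $n\ge1$. Telescoping yields
\[
1\lesssim|U|+|U|^{1/2},
\]
so $|U|\gtrsim1$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{general}

It remains to bring a general $f$ into the form treated above. Subscripts on polynomials denote partial derivatives, and we name the three constants
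\[
a=f_{xy},\qquad b=f_{xz},\qquad c=f_{yz}.
\]
We may permute the variables together with the sets, so the theorem follows from the next two lemmas.

\begin{lemma}\label{algebra}
If $f$ is non-degenerate, then after a permutation of the variables $af_z-bf_y$ is not the zero polynomial.
\end{lemma}

\begin{proof}
Permuting the variables permutes the polynomials $af_z$, $bf_y$, $cf_x$, so we only have to rule out that all three coincide. Suppose they do. None of $f_x,f_y,f_z$ is the zero polynomial, so either $a=b=c=0$ or $abc\ne0$. In the first case $f=h(x)+k(y)+l(z)$. In the second case $\nabla f=cf_x\cdot(1/c,1/b,1/a)$, so $f$ is constant on each level plane of $x/c+y/b+z/a$. Then $f=g(x/c+y/b+z/a)$ with $g(w)=f(cw,0,0)$. Both forms are excluded.
\end{proof}

\begin{lemma}\label{reduction}
Let $f$ be a quadratic polynomial for which $J=af_z-bf_y$ is not the zero polynomial, and let $A,B,C$ be as in Theorem \ref{main}. Then $|f(A,B,C)|>0$.
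\end{lemma}

\begin{proof}
Let $v(y,z)=f(0,y,z)$ and $\Phi(y,z)=(ay+bz,\,v(y,z))$. For a suitable polynomial $r$,
\[
f(x,y,z)=x(ay+bz)+v(y,z)+r(x)=\ell_x(\Phi(y,z)).
\]
Moreover $J=av_z-bv_y=\det D\Phi$, which is an affine function of $(y,z)$.

Each of the three dimensions is at most $1$, so each is positive. By Theorem \ref{frostman}, the sets $A,B,C$ carry Frostman measures $\mu,\mu_B,\mu_C$ with exponents $s,s_B,s_C\in(0,1)$ whose sum exceeds $2$. The product $\sigma=\mu_B\times\mu_C$ is $t$-Frostman with $t=s_B+s_C$. The zero set of $J$ is a line or is empty, and it is $\sigma$-null because $\mu_B$ and $\mu_C$ have no atoms. Hence, for some $\eta>0$, one of the convex sets $\{J\ge\eta\}$, $\{J\le-\eta\}$ meets $B\times C$ in a compact set $P$ with $\sigma(P)>0$.

Since $\Phi$ has degree at most two, we have the exact identity
\[
\Phi(\bp)-\Phi(\bp')=D\Phi\Big(\frac{\bp+\bp'}{2}\Big)(\bp-\bp').
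\]
For $\bp,\bp'\in P$, the matrix on the right has uniformly bounded entries, and by convexity its determinant is at least $\eta$ in absolute value. Its inverse is therefore uniformly bounded, so $|\bp-\bp'|\lesssim|\Phi(\bp)-\Phi(\bp')|$. It follows that the image $\lambda$ of $\sigma|_P/\sigma(P)$ under $\Phi$ is a $t$-Frostman measure on $E=\Phi(P)$. Proposition \ref{model} now applies, and the set $K$ in its conclusion is $f(A\times P)\subset f(A,B,C)$.
\end{proof}

\section{Proof of Corollary \ref{pinned}}

Take $\mu$, $\lambda$, $E$, and $\ell_x$ from Section \ref{general}, so that $\ell_x(E)\subset f(x,B,C)$. We repeat Section \ref{special}, allowing $U$ to depend on $x$. For $0<\epsilon<1$, let $U_x$ be the open $\epsilon$-neighborhood of $\ell_x(E)$, and put
\[
\chi_x=\mathbf{1}_{U_x}\circ\ell_x,\qquad M=\int|U_x|\,d\mu(x).
\]
The function $(x,\bq)\mapsto\chi_x(\bq)$ is measurable, being the indicator of an open subset of $A\times\RR^2$. The identity \eqref{slide} is unaffected, and \eqref{vertical} and \eqref{pair} hold with $|U_x|$ in place of $|U|$. Since we integrate in $x'$ first, Lemma \ref{shift} holds with $M$ in place of $|U|$. We also have $m(1)\le|I|M$, and $m(\delta)=1$ for small $\delta$. Hence $1\lesssim M+M^{1/2}$, uniformly in $\epsilon$. As $\epsilon\downarrow0$, the numbers $|U_x|$ decrease to $|\ell_x(E)|$, and bounded convergence gives $\int|\ell_x(E)|\,d\mu(x)>0$. So $|f(x,B,C)|>0$ for some $x\in A$. \qed

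\end{document}
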